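\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}
\newcommand{\OO}{\mathcal O}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A short proof of logarithmic stability in a waveguide]
{A short proof of logarithmic stability for non compactly supported
potentials from one lateral Neumann observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Bellassoued, Kian and Soccorsi:
the potential of the Schr\"odinger equation in an infinite cylinder, if known
near the boundary, is determined with logarithmic stability by one Neumann
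observation on an arbitrary strip. The proof uses a Carleman inequality with a
constant commutator and an explicit power series that turns the Schr\"odinger
equation into an elliptic one. It also gives a larger stability exponent under
a weaker condition on the initial state.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the stable recovery of a non compactly supported
electric potential in a quantum waveguide from a single boundary measurement.
Bellassoued, Kian and Soccorsi \cite[Theorem 1.3]{BKS} obtained a logarithmic
estimate for this problem without any geometric control condition on the
observed strip. Our purpose is to prove their estimate by simpler means.

\subsection{Inverse problem}
Let $n\ge3$ and $N:=[n/4]+1$. Let $\omega\subset\R^{n-1}$ be a bounded
connected open set with $\mathcal C^{2(N+1)}$ boundary, and put
$\Omega:=\omega\times\R$, $\Gamma:=\p\omega\times\R$. We write $x=(x',x_n)$ and
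$\seq{x_n}:=(1+x_n^2)^{1/2}$. For $T>0$ and real-valued $p$ and $u_0$, consider
\begin{equation}\label{ibvp}
\left\{\begin{array}{rcll}
-i\p_tu-\Delta u+pu&=&0&\text{in }\Omega\times(0,T),\\
u(\cdot,0)&=&u_0&\text{in }\Omega,\\
u&=&0&\text{on }\Gamma\times(0,T).
\end{array}\right.
\end{equation}
The normal derivative $\p_\nu u$ is measured on $\Gamma_*:=S_*\times\R$, where
$S_*$ is a nonempty relatively open subset of $\p\omega$, in the norm
\[
\|\p_\nu u\|_*:=\|\p_\nu u\|_{H^1(0,T;L^2(\Gamma_*))}.
\]
The problem is to recover $p$, given that it is known in
$\Omega_0:=\omega_0\times\R$. Here the open set $\omega_0\subset\omega$ is a
neighborhood of the boundary, that is, $\omega\setminus\omega_0$ is compact.

If $\p\omega$ is connected, $S_*$ is arbitrary. In general it is understood
that
\begin{equation}\label{conv}
\text{if the closure of a component of $\omega_0$ meets $\p\omega$, then it
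meets $S_*$.}
\end{equation}
This is the setting in which \cite{BKS} works; see Subsection \ref{comments}.

\subsection{Existing papers}
The use of Carleman estimates to recover a coefficient from one measurement is
due to Bukhgeim and Klibanov \cite{BK}. For the Schr\"odinger equation in a
bounded domain, Baudouin and Puel \cite{BP} proved Lipschitz stability from a
large part of the boundary. Mercado, Osses and Rosier \cite{MOR} reduced that
part by means of weights depending on a single space coordinate. Waveguides
were treated by Kian, Phan and Soccorsi \cite{KPS1,KPS2}.

Arbitrary observation sets were reached by Bellassoued and Choulli \cite{BC} in
bounded domains, and in \cite{BKS} for waveguides. The scheme has two steps.
The data are continued into the region where the potential is known, and the
Bukhgeim--Klibanov method is then applied from that region. In \cite{BKS} the
first step follows Robbiano \cite{Ro} and Phung \cite{Ph}. It combines the
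Fourier--Bros--Iagolnitzer (FBI) transform with a global parabolic Carleman
estimate. The second step relies on the two-parameter Carleman estimate of
\cite{KPS1}. A general theory of quantitative unique continuation, which
includes Schr\"odinger operators, was developed by Laurent and L\'eautaud
\cite{LL}.

The work closest to our first step is that of Imanuvilov and Yamamoto
\cite{IY}. They pass from the Schr\"odinger equation to an elliptic equation by
an integral transform whose kernel solves a one-dimensional control problem.
They deduce logarithmic stability, in bounded domains, for the lateral Cauchy
problem and for sources of the form $R(t)f(x)$. The source arising in the
present problem does not have this separated form.

\subsection{Main result}
Fix real-valued $p_0\in W^{2N,\infty}(\Omega)$ and $u_0\in H^{2(N+1)}(\Omega)$
such that
\begin{equation}\label{compat}
\|u_0\|_{H^{2(N+1)}(\Omega)}\le M',\qquad
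(-\Delta+p_0)^ku_0=0\ \text{on }\Gamma,\quad k=0,\dots,N.
\end{equation}
Given $b,d>0$ and $M\ge0$, let $\mathcal A(p_0,\omega_0)$ be the set of
real-valued $p\in W^{2N,\infty}(\Omega)$ satisfying
\[
p=p_0\ \text{in }\Omega_0,\qquad \|p\|_{W^{2N,\infty}(\Omega)}\le M,\qquad
|p-p_0|\le Me^{-b\seq{x_n}^d}\ \text{in }\Omega.
\]

We first recall the direct theory. For $p\in\mathcal A(p_0,\omega_0)$, the
operator $A_p:=-\Delta+p$ is self-adjoint on $H^2(\Omega)\cap H_0^1(\Omega)$.
By elliptic regularity in the cylinder (see \cite[Section 2.2]{KPS2}), for
$k\le N+1$ the domain of $A_p^k$ consists of the $f\in H^{2k}(\Omega)$ with
$A_p^jf\in H^1_0(\Omega)$ for $j<k$. Its graph norm is equivalent to the
$H^{2k}$ norm, uniformly in $p$. Since $p=p_0$ near $\Gamma$, \eqref{compat}
gives $u_0\in D(A_p^{N+1})$. Hence the solution $u(\cdot,t)=e^{-itA_p}u_0$ of
\eqref{ibvp} is defined for all real $t$, and
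\begin{equation}\label{reg}
\|u\|_{\mathcal C^k([-T,T];H^{2(N+1-k)}(\Omega))}\le C\quad(0\le k\le N+1),
\qquad \|\p_tu\|_{L^\infty(\Omega\times(-T,T))}\le C.
\end{equation}
The last bound is Sobolev's embedding, as $2N>n/2$.

\begin{theorem}\label{main}
Assume \eqref{compat}, and suppose that for some $\kappa>0$ and
$d_0\in(0,2d)$,
\begin{equation}\label{nondeg}
|u_0(x)|\ge\kappa\seq{x_n}^{-d_0/2},\qquad x\in\Omega\setminus\Omega_0.
\end{equation}
For $j=1,2$, let $p_j\in\mathcal A(p_0,\omega_0)$ and let $u_j$ solve
\eqref{ibvp} with $p=p_j$. Then for every $\epsilon\in(0,2N-1)$,
\begin{equation}\label{stab}
\|p_1-p_2\|_{L^2(\Omega)}\le C\Big(\|\p_\nu(u_1-u_2)\|_*
+\big|\log\|\p_\nu(u_1-u_2)\|_*\big|^{-1}\Big)^\epsilon,
\end{equation}
where $C$ depends only on
$\omega,\omega_0,S_*,T,M,M',b,d,\kappa,d_0$ and $\epsilon$.
\end{theorem}

The theorem of \cite{BKS} is the case $d_0<2d/3$, $\epsilon<N/2$. It is
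included because $2N-1\ge N$.

\subsection{Comments}\label{comments}
We keep the two-step scheme of \cite{BC,BKS} and replace the tools in both
steps.

For the Bukhgeim--Klibanov step we use an exponent that is linear in $x_1$ and
quadratic in $t$. The commutator is then a constant, and a Poincar\'e
inequality absorbs it. The combination of a linear weight with Poincar\'e's
inequality is familiar for elliptic equations \cite{BU}. The time
symmetrization and the estimate of the trace at $t=0$ follow \cite{BP}, and the
use of the decay in $x_n$ follows \cite{KPS2}.

For the continuation step we use the idea of \cite{IY}, with an explicit kernel
for each time frequency $\tau$. The kernel is the classical Tychonoff-type
series; compare \cite{EZ,MRR}. It yields an exact homogeneous elliptic equation
at the cost $e^{2\sqrt{|\tau|}}$, and Plancherel's theorem finishes the
argument. Neither the FBI transform nor a parabolic estimate is needed. The
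elliptic equation is handled by extension across the boundary and a chain of
balls, as in \cite{ARRV}. No Carleman or unique continuation estimate is used
without proof.

The statement in \cite{BKS} only asks that
$\p\omega\subset\overline{\omega_0}$, so let us explain our conventions on
$\omega_0$. The cut-off function in \cite[Lemma 3.1]{BKS} requires
$\omega\setminus\omega_0$ to be compact. Condition \eqref{conv} is forced by
the weight $\psi_0$ chosen in \cite[Section 4.1]{BKS}. This weight is positive
in $\omega_0$, has no critical point in $\overline{\omega_0}$, vanishes on
$\p\omega_0\setminus\p\omega$, and satisfies $\p_\nu\psi_0\le0$ off $S_*$. Its
maximum over the closure of any component of $\omega_0$ must therefore be
attained on $S_*$. When $\p\omega$ is disconnected and \eqref{conv} fails,
neither proof applies.

Section \ref{prelim} proves the Carleman inequality and states the continuation
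estimate. Theorem \ref{main} is derived from them in Section \ref{proof}.
Section \ref{obs} proves the continuation estimate, using a classical elliptic
lemma whose proof is recalled in the Appendix.

\section{Preliminary estimates}\label{prelim}

From now on, $C$ and $c$ denote positive constants depending only on the
quantities listed in Theorem \ref{main}. We fix $R>0$ such that $|x_1|\le R$ in
$\omega$. For a real-valued $q\in L^\infty(\Omega)$ with $|q|\le M$, we write
\[
P:=-i\p_t-\Delta+q .
\]

Let $\omega_1$ be the union of the components of $\omega_0$ whose closure meets
$\p\omega$. Each point of $\p\omega$ has a neighborhood whose intersection with
$\omega$ is connected and contained in $\omega_0$. Hence these components are
finite in number, and $\omega\setminus\omega_1$ is compact. We fix
$\chi\in\mathcal C_0^\infty(\omega)$ equal to $1$ near
$\omega\setminus\omega_1$, and an open set $O$ with
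$\supp\nabla\chi\subset O\Subset\omega_1$. We put $\OO:=O\times\R$.

We also fix a Gevrey cut-off $\theta\in\mathcal C_0^\infty((-T,T);[0,1])$, with
$\theta=1$ on $[-T/2,T/2]$ and $|\theta^{(j)}|\le C^{j+1}(j!)^{3/2}$ for all
$j\ge0$; see \cite[Sections 1.3--1.4]{Ho}. Since $(2j)!\ge(j!)^2$, we have
\begin{equation}\label{gevrey}
\sum_{j\ge0}\frac{4^j}{(2j)!}\|\theta^{(j)}\|_{L^\infty(\R)}<\infty .
\end{equation}

\subsection{A Carleman estimate with a linear weight}
For $s>0$, set
\[
\phi(x,t):=sx_1-\frac{s^2t^2}{4R^2}.
\]

\begin{proposition}\label{carleman}
Let $w\in H^1(\R;L^2(\Omega))\cap L^2(\R;H^2(\Omega))$ vanish for $(x',t)$
outside a compact subset of $\omega\times\R$. Then for all $s>3RM$,
\[
s\|e^{sx_1}w(\cdot,0)\|_{L^2(\Omega)}^2\le
4R\,\|e^\phi Pw\|_{L^2(\Omega\times\R)}^2 .
\]
\end{proposition}

\begin{proof}
By density we may take $w\in\mathcal C_0^\infty(\Omega\times\R)$. Unlabelled
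norms and scalar products are those of $L^2(\Omega\times\R)$. With
$f:=e^\phi w$ we have $e^\phi(i\p_t+\Delta)w=L_+f+L_-f$, where
\[
L_+:=i\p_t+\Delta+s^2,\qquad L_-:=-2s\p_{x_1}+\frac{is^2t}{2R^2}.
\]
The operator $L_+$ is symmetric, $L_-$ is skew-symmetric, and
$[L_+,L_-]=-s^2/(2R^2)$. Moreover
\[
\mathrm{Re}\,(L_-f,x_1f)=-s\int x_1\p_{x_1}|f|^2\,dx\,dt=s\|f\|^2,
\]
so that $\|L_-f\|\ge s\|f\|/R$. Therefore
\[
\|L_+f+L_-f\|^2=\|L_+f\|^2+\|L_-f\|^2-\frac{s^2}{2R^2}\|f\|^2
\ge\|L_+f\|^2+\frac{s^2}{2R^2}\|f\|^2 .
\]
The left side is at most $2\|e^\phi Pw\|^2+2M^2\|f\|^2$, and
$2M^2\le s^2/(4R^2)$. It follows that
\[
\frac sR\|L_+f\|\,\|f\|\le\|L_+f\|^2+\frac{s^2}{4R^2}\|f\|^2
\le2\|e^\phi Pw\|^2 .
\]
To conclude, note that
$\frac{d}{dt}\|f\|_{L^2(\Omega)}^2=2\,\mathrm{Im}\,(L_+f,f)_{L^2(\Omega)}$.
Integration over $t<0$ gives
$\|f(\cdot,0)\|_{L^2(\Omega)}^2\le2\|L_+f\|\,\|f\|$.
\end{proof}

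\subsection{Logarithmic continuation from the strip}
The second estimate carries the smallness of the data from $\Gamma_*$ to $\OO$.
It is proved in Section \ref{obs}.

\begin{lemma}\label{uc}
Let $v$ have norm at most $C$ in
\begin{equation}\label{space}
\mathcal C^N([-T,T];L^2(\Omega))\cap
\mathcal C^{N-1}([-T,T];H^2(\Omega)\cap H^1_0(\Omega)),
\end{equation}
and let $Pv=0$ in $\Omega_0\times(-T,T)$. If
$\|\p_\nu v\|_{L^2(\Gamma_*\times(-T,T))}\le2\delta$ for some $\delta\in(0,1)$,
then
\[
\|\theta v\|_{L^2(\R;H^1(\OO))}\le C|\log\delta|^{-(2N-1)} .
\]
\end{lemma}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Linearization and time symmetry}
Take $q=p_1$ and put
\[
p:=p_2-p_1,\qquad v:=\p_t(u_1-u_2),\qquad\delta:=\|\p_\nu(u_1-u_2)\|_* .
\]
By \eqref{reg}, $v$ is bounded in the space \eqref{space}. The equations for
$u_1$ and $u_2$ give
\begin{equation}\label{lin}
Pv=p\,\p_tu_2\ \text{ in }\Omega\times(-T,T),\qquad v(\cdot,0)=ipu_0 .
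\end{equation}
As $u_0$ and $p_j$ are real, $u_j(\cdot,-t)=\overline{u_j(\cdot,t)}$. Hence
$\|\p_\nu v\|_{L^2(\Gamma_*\times(-T,T))}\le2\delta$. Since $p=0$ in
$\Omega_0$, Lemma \ref{uc} yields
\begin{equation}\label{rho}
\varrho:=\|\theta v\|_{L^2(\R;H^1(\OO))}\le C|\log\delta|^{-(2N-1)}
\qquad\text{if }0<\delta<1 .
\end{equation}
If $\delta=0$, the lemma applies with every positive number less than $1$ in
place of $\delta$, so $\varrho=0$.

\subsection{An interior estimate for the potential}
Put $\beta:=\min(2,2d/d_0)$. The assumption $d_0<2d$ means that $\beta>1$.

\begin{lemma}\label{apriori}
For all $s\ge s_0:=3RM+1$,
\[
\|p\|_{L^2(\Omega)}\le Ce^{3Rs}\big(\varrho+e^{-cs^\beta}\big).
\]
\end{lemma}

\begin{proof}
Let $w:=\chi\theta v$. Since $\chi p=p$, \eqref{lin} gives $w(\cdot,0)=ipu_0$
and
\[
Pw=\theta p\,\p_tu_2-\theta\,(2\nabla\chi\cdot\nabla v+v\Delta\chi)
-i\theta'\chi v .
\]
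We apply Proposition \ref{carleman} and estimate the three terms. In the first,
$\p_tu_2$ is bounded and $\int_\R e^{-s^2t^2/(2R^2)}dt=\sqrt{2\pi}R/s$. The
second is supported in $\OO\times\R$, and $\phi\le Rs$. The third is supported
in $|t|\ge T/2$, where $2\phi\le2Rs-cs^2$. After multiplication by $s$, we get
for some constant $C_0>0$
\begin{equation}\label{bk}
\int_\Omega e^{2sx_1}p^2\,(s^2u_0^2-C_0)\,dx\le
Cse^{2Rs}\big(\varrho^2+e^{-cs^2}\big).
\end{equation}

Let $E_s:=\{x\in\Omega\setminus\Omega_0:\ s^2u_0(x)^2\le C_0+1\}$. Outside
$\Omega_0$ we have $1\le s^2u_0^2-C_0+(C_0+1)\mathbf 1_{E_s}$, while $p=0$ in
$\Omega_0$. Thus \eqref{bk} implies
\[
e^{-2Rs}\|p\|_{L^2(\Omega)}^2\le
Cse^{2Rs}\big(\varrho^2+e^{-cs^2}+\|p\|_{L^2(E_s)}^2\big).
\]
By \eqref{nondeg}, $\seq{x_n}^{d_0}\ge cs^2$ on $E_s$. As
$|p|\le2Me^{-b\seq{x_n}^d}$, it follows that
\[
\|p\|_{L^2(E_s)}^2\le4M^2e^{-cs^{2d/d_0}}\int_\Omega e^{-b\seq{x_n}^d}dx
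\le Ce^{-cs^\beta}.
\]
Since $se^{4Rs}\le Ce^{6Rs}$, the lemma follows.
\end{proof}

\subsection{End of the proof}
If $\delta=0$, then $\varrho=0$, and letting $s\to\infty$ in Lemma
\ref{apriori} gives $p=0$. If $0<\delta<1$, put
\[
\ell:=|\log\delta|,\qquad s:=\frac{2N-1-\epsilon}{3R}\,\log\ell .
\]
Because $\beta>1$, there is a constant $\delta_0\in(0,1)$ such that $s\ge s_0$
and $e^{-cs^\beta}\le\ell^{-(2N-1)}$ whenever $\delta<\delta_0$. For such
$\delta$, Lemma \ref{apriori} and \eqref{rho} give
\[
\|p\|_{L^2(\Omega)}\le C\ell^{\,2N-1-\epsilon}\,\ell^{-(2N-1)}
=C|\log\delta|^{-\epsilon}.
\]
For $\delta\ge\delta_0$, the decay of $p$ gives
$\|p\|_{L^2(\Omega)}\le C\le C\delta_0^{-\epsilon}\delta^\epsilon$. This proves
\eqref{stab}. \qed

\section{Logarithmic continuation: proof of Lemma \ref{uc}}\label{obs}

\subsection{An elliptic estimate in the cylinder}
We use the following classical consequence of the three-ball inequality (see
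\cite{ARRV}). A proof is given in the Appendix.

\begin{lemma}\label{small}
Let $G\subset\R^m$, $m\ge2$, be bounded and open. Let $G'\Subset G$, and let
$G^\circ$ be an open subset of $G$ meeting every component of $G$. There are
$C>0$ and $\alpha\in(0,1)$, depending only on these sets and on $M$, such that
\[
\|U\|_{L^2(G')}\le C\|U\|_{L^2(G^\circ)}^\alpha\|U\|_{L^2(G)}^{1-\alpha}
\]
for all $U\in L^2(G)\cap H^2_{\rm loc}(G)$ with $|\Delta U|\le M|U|$ in $G$.
\end{lemma}

We introduce an extra variable $y\in I:=(-h,h)$, where $h:=1/(M+1)$.

\begin{lemma}\label{elliptic}
There are $C>0$ and $\alpha\in(0,1)$ with the following property. If
$W\in H^2(\Omega\times I)$ vanishes on $\Gamma\times I$ and
$\Delta_{x,y}W=qW$ in $\Omega_0\times I$, then
\[
\|W(\cdot,0)\|_{H^1(\OO)}\le
C\|\p_\nu W\|_{L^2(\Gamma_*\times I)}^\alpha
\|W\|_{H^2(\Omega\times I)}^{1-\alpha}.
\]
\end{lemma}

\begin{proof}
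By \eqref{conv}, the closure of each component of $\omega_1$ contains a point
of $S_*$. Choose a ball $B\subset\R^{n-1}$ around that point with
$B\cap\p\omega\subset S_*$ and $B\cap\omega\subset\omega_1$. Let
$\tilde\omega$ be the union of $\omega_1$ and these finitely many balls. Every
component of $\tilde\omega$ meets $\R^{n-1}\setminus\overline\omega$.

Extend $q$ and $W$ by zero for $x\notin\Omega$, so that
$W\in H^1(\R^n\times I)$. Put $g:=\|\p_\nu W\|_{L^2(\Gamma_*\times I)}$. Since
$Mh^2<1$, Poincar\'e's inequality in $y$ shows that $-\Delta_{x,y}+q$ is
coercive on $H^1_0(\R^n\times I)$. The Lax--Milgram and trace theorems provide
$Z$ in this space, with $\|Z\|_{H^1}\le Cg$, such that
\[
\int_{\R^n\times I}\big(\nabla_{x,y}Z\cdot\nabla_{x,y}\zeta+qZ\zeta\big)
=\int_{\Gamma_*\times I}(\p_\nu W)\,\zeta,
\qquad\zeta\in H^1_0(\R^n\times I).
\]
By Green's formula, $W$ satisfies the same identity for
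$\zeta\in\mathcal C_0^\infty(\tilde\omega\times\R\times I)$. Hence $U:=W-Z$
solves $\Delta_{x,y}U=qU$ in $\tilde\omega\times\R\times I$, and is locally
$H^2$ there. Moreover $U=-Z$ outside $\overline\Omega\times I$.

Fix an open set $O'$ with $O\Subset O'\Subset\omega_1$. For $j\in\Z$, apply
Lemma \ref{small} to $U$ with
\[
G_j:=\tilde\omega\times(j-3,j+3)\times I,\qquad
G_j':=O'\times(j-2,j+2)\times(-h/2,h/2),
\]
and $G_j^\circ:=G_j\setminus(\overline\Omega\times I)$. These sets are
translates of fixed ones, so the constants do not depend on $j$. Using also
interior regularity for $W$ in $G_j'$ and the trace theorem, we obtain
\begin{align*}
\|W(\cdot,0)\|_{H^1(O\times(j-1,j+1))}&\le C\|W\|_{L^2(G_j')}\\
&\le C\|Z\|_{L^2(G_j)}^\alpha
\big(\|W\|_{L^2(G_j)}+\|Z\|_{L^2(G_j)}\big)^{1-\alpha}.
\end{align*}
Square this and sum over $j$. H\"older's inequality gives
\[
\|W(\cdot,0)\|_{H^1(\OO)}\le Cg^\alpha
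\big(\|W\|_{L^2(\Omega\times I)}+g\big)^{1-\alpha},
\]
and $g\le C\|W\|_{H^2(\Omega\times I)}$ by the trace theorem.
\end{proof}

\subsection{From the Schr\"odinger equation to an elliptic equation}
Let $v$ and $\delta$ be as in Lemma \ref{uc}, and let
\[
V(x,\tau):=\int_\R e^{-i\tau t}\theta(t)v(x,t)\,dt .
\]

\begin{lemma}\label{freq}
For all $\tau\in\R$, we have
$\|V(\cdot,\tau)\|_{H^1(\OO)}\le Ce^{2\sqrt{|\tau|}}\delta^\alpha$.
\end{lemma}

\begin{proof}
Fix $\tau$ and define
\[
K(t,y):=\sum_{k\ge0}\frac{y^{2k}}{(2k)!}\,
(-i\p_t)^k\big(e^{-i\tau t}\theta(t)\big).
\]
We use Leibniz's formula and the inequality
$\binom{j+l}{j}\le\binom{2j+2l}{2j}$. They show that, for $t\in\R$ and complex
$|y|\le2$, the series is dominated by
\[
\sum_{j,l\ge0}\frac{4^{j+l}}{(2j+2l)!}\binom{j+l}{j}
\|\theta^{(j)}\|_{L^\infty}|\tau|^l
\le\sum_{j\ge0}\frac{4^j\|\theta^{(j)}\|_{L^\infty}}{(2j)!}
\sum_{l\ge0}\frac{(4|\tau|)^l}{(2l)!}.
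\]
By \eqref{gevrey} this is at most $Ce^{2\sqrt{|\tau|}}$. By Cauchy's estimates,
the series may be differentiated termwise in $y$, uniformly on $\R\times I$,
and
\begin{equation}\label{kernel}
|K|+|\p_yK|+|\p_y^2K|\le Ce^{2\sqrt{|\tau|}}\quad\text{on }\R\times I .
\end{equation}
Applying $\p_y^2$ or $-i\p_t$ termwise produces the same series. Thus $K$ is
$\mathcal C^1$ in $t$ and $\p_y^2K=-i\p_tK$. Also, $K$ vanishes for
$t\notin\supp\theta$.

Now set
\[
W(x,y):=\int_{-T}^TK(t,y)v(x,t)\,dt .
\]
Then $W=0$ on $\Gamma\times I$ and $W(\cdot,0)=V(\cdot,\tau)$. Since $Pv=0$ in
$\Omega_0\times(-T,T)$, one integration by parts gives, in $\Omega_0\times I$,
\[
(-\Delta_x+q)W=\int_{-T}^TK\,i\p_tv\,dt=\int_{-T}^T(-i\p_tK)\,v\,dt=\p_y^2W .
\]
Finally, \eqref{kernel} yields
\[
\|W\|_{H^2(\Omega\times I)}\le Ce^{2\sqrt{|\tau|}},\qquad
\|\p_\nu W\|_{L^2(\Gamma_*\times I)}\le Ce^{2\sqrt{|\tau|}}\delta ,
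\]
and Lemma \ref{elliptic} gives the result.
\end{proof}

\subsection{Completion of the proof}
The function $\theta v$ is bounded in $H^N(\R;L^2(\Omega))$ and in
$H^{N-1}(\R;H^2(\Omega))$. Since $V(\cdot,\tau)$ vanishes on $\Gamma$, Green's
formula gives
$\|V\|_{H^1(\Omega)}^2\le C\|V\|_{L^2(\Omega)}\|V\|_{H^2(\Omega)}$. By the
Cauchy--Schwarz inequality and Plancherel's theorem,
\[
\int_\R|\tau|^{2N-1}\|V(\cdot,\tau)\|_{H^1(\Omega)}^2\,d\tau\le C .
\]
For $\lambda>0$, use this bound when $|\tau|>\lambda^2$ and Lemma \ref{freq}
when $|\tau|\le\lambda^2$. Plancherel's theorem then gives
\[
\|\theta v\|_{L^2(\R;H^1(\OO))}^2\le
C\big(\lambda^2e^{4\lambda}\delta^{2\alpha}+\lambda^{-2(2N-1)}\big).
\]
Take $\lambda:=\alpha|\log\delta|/4$. The first term becomes
$\lambda^2e^{-4\lambda}$, which is at most $C\lambda^{-2(2N-1)}$. This proves
Lemma \ref{uc}. \qed

\section{Appendix}

We recall a standard proof of Lemma \ref{small}. Let $B_r$ denote the ball of
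radius $r$ about a point taken as the origin, and assume $B_{4r}\subset G$.
Constants may depend on $r$, $m$ and $M$.

Let $F\in H^2(\R^m)$ have compact support in the shell $\{r/2<|x|<4r\}$. Write
$x=e^\rho\sigma$ with $|\sigma|=1$, and $F=|x|^{s+1-m/2}f(\rho,\sigma)$. Then
\[
\Delta F=|x|^{s-1-m/2}\,(Qf+2s\p_\rho f),\qquad
Q:=\p_\rho^2+\Delta_\sigma+s^2-(m/2-1)^2 .
\]
In $L^2(d\rho\,d\sigma)$, the operator $Q$ is symmetric and commutes with the
skew-symmetric operator $\p_\rho$. Together with Poincar\'e's inequality in
$\rho$, this gives
$\|Qf+2s\p_\rho f\|\ge2s\|\p_\rho f\|\ge cs\|f\|$. As $|x|$ is comparable to
$r$ on the shell,
\[
s\,\big\||x|^{-s}F\big\|_{L^2}\le C\big\||x|^{-s}\Delta F\big\|_{L^2},
\qquad s>0 .
\]

Normalize $\|U\|_{L^2(G)}=1$. Take $F=\zeta U$, where $\zeta$ is smooth, has
compact support in the shell, and equals $1$ for $3r/4\le|x|\le3r$. For large
$s$ the term $\zeta\Delta U$ is absorbed by the left side. The commutator
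$[\Delta,\zeta]U$ is supported in two regions, where $r/2<|x|\le3r/4$ and
$3r\le|x|<4r$. By the interior elliptic estimate, its $L^2$ norms there are at
most $C\|U\|_{L^2(B_r)}$ and $C$, respectively. Hence
\[
\|U\|_{L^2(B_{2r})}\le C\big(4^s\|U\|_{L^2(B_r)}+(2/3)^s\big)
\]
for large $s$, and so for all $s\ge0$ after increasing $C$. Choose $s$ with
$6^{-s}=\|U\|_{L^2(B_r)}$, or let $s\to\infty$ if this norm vanishes. We obtain
the three-ball inequality
\begin{equation}\label{three}
\|U\|_{L^2(B_{2r})}\le C\|U\|_{L^2(B_r)}^{\alpha_0},\qquad
\alpha_0:=\frac{\log(3/2)}{\log6}.
\end{equation}

Given $X\in\overline{G'}$, join a point $X_0\in G^\circ$ to $X$ by a path in
$G$. Choose $r$ so small that $B(X_0,r)\subset G^\circ$ and that all balls of
radius $4r$ centered on the path lie in $G$. Pick points $X_1,\dots,X_k=X$ on
the path, $k\ge1$, with $|X_{j+1}-X_j|\le r$. Then
$B(X_{j+1},r)\subset B(X_j,2r)$, and iterating \eqref{three} gives
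\[
\|U\|_{L^2(B(X,r))}\le C\|U\|_{L^2(G^\circ)}^{\alpha_0^k}.
\]
Finitely many such balls cover $\overline{G'}$. Since
$\|U\|_{L^2(G^\circ)}\le1$, the lemma holds with $\alpha$ equal to the smallest
of the corresponding exponents. \qed

\end{document}
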